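\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\title{Rationality of products, inverses and feedback products\\ of Fliess operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{defi}{\indent Definition}
\newtheorem{lemma}[defi]{\indent Lemma}
\newtheorem{cor}[defi]{\indent Corollary}
\newtheorem{theo}[defi]{\indent Theorem}
\newtheorem{prop}[defi]{\indent Proposition}
\newenvironment{proof}{{\bf Proof.}}{\hfill $\Box$\medskip}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ser}{\mathcal{S}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\tcirc}{\mathbin{\tilde{\circ}}}
\newcommand{\shuffle}{\mathbin{\sqcup\!\sqcup}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Deg}{\mathrm{Deg}}

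\begin{document}

\maketitle

ABSTRACT. Bilinear control systems correspond to rational generating series, and these series do not form a subgroup of the group of Fliess operators. The problem of recognizing which interconnections of bilinear systems are again bilinear goes back to Brockett and Ferfera. We show that it is decidable. Given rational series with algebraic coefficients, with any number of inputs and outputs, an algorithm tells whether their cascade, their product or inverse in the group, or their feedback product is rational, and finds a bilinear realization if there is one. On the way, we compute all the algebraic relations between the states of a cascade of two bilinear systems.\\

AMS CLASSIFICATION. 93B25, 12H05, 13N15, 16T05, 03C10.

\tableofcontents

\section*{Introduction}

A noncommutative formal series $c$ in letters $x_0,\ldots,x_m$ defines an input-output map $F_c$, its Fliess operator: each word is replaced by an iterated integral of the inputs $u_1,\ldots,u_m$, with $u_0=1$ \cite{Fliess}. The series is rational if, and only if, $F_c$ comes from a bilinear system:
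$$z'=(A_0+u_1A_1+\ldots+u_mA_m)z,\qquad z(0)=a,\qquad F_c[u]=\ell z.$$
This class is closed under sums and pointwise products, but not under cascades or feedback. Brockett raised the question of when bilinearity survives interconnection \cite{Brockett}. Ferfera introduced the composition of series to study it \cite{Ferfera}. He found a cascade which is not rational, and proved that a cascade is rational when its second factor, the one that receives the signal, is \emph{input-limited}: the number of letters other than $x_0$ in its words is bounded. This condition is not necessary \cite{DGG}.

Later work revealed the algebra behind these operations. The operators $Id+F_c$ form a group, and closing a loop amounts to taking an inverse in it \cite{GD,GDE}. Foissy described the Hopf algebra of coordinates of this group and its dual prelie algebra \cite{Foissy}. These tools give any coefficient of an interconnection, but they do not say whether the whole series is rational. Interconnections can also be seen as weighted Petri nets \cite{GHDG}, for which Clemente decides equality and linearity \cite{Clemente}. As for bilinearity, the criterion of Fliess and Kupka \cite{FK} is that the observation space be finite-dimensional; see \cite{BC,KS} for related recent conditions. One can confirm this criterion by computing Lie derivatives, but it gives no way to stop when it fails.\\

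Our main result (theorem \ref{main}) answers the question of Brockett and Ferfera. \emph{For rational series $c$ and $d$, one can decide whether the cascade $c\diamond d$, the product $c\circ d$, the inverse $c^{-1}$ and the feedback product $c@d$ are rational.} The examples of section \ref{sex} show what such an algorithm has to cope with. The answer depends on the initial state, and the dimension of a realization is not bounded in terms of the dimensions of the two systems. A closed loop can be bilinear while the open loop is not. There is also a rational series $c$, not input-limited, whose inverse is $-c$.

The proof has two parts. Rationality concerns the trajectories issued from one initial state, so we first determine the variety on which they live: we compute all the algebraic relations between the states of a cascade (theorem \ref{ideal}). Feedback does not change these relations. For this we follow the plan of Hrushovski's algorithm for differential Galois groups \cite{Hrushovski}, replacing rational functions by exponential polynomials. Second, we prove that on a variety of dimension $n$, a finite-dimensional observation space is integral over the part obtained with $n$ rounds of switchings between the vector fields (theorem \ref{height}). This reduces the problem to one derivation at a time. That case is treated in dimension two in \cite{Essen}. We need it in any dimension, and derive it from Scanlon's quantifier elimination \cite{Scanlon} (proposition \ref{one}). The appendix contains the facts on linear differential equations that we use; its degree bounds are in the spirit of \cite{Singer}.

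We obtain no complexity bound. We also do not decide rationality for an arbitrary polynomial system with an arbitrary initial state; see the final remark.\\

{\bf Notations.} \begin{enumerate}
\item $\K$ is the field of algebraic numbers. All rings contain $\K$ and all derivations are $\K$-linear.
\item Finitely generated algebras and fields are given by generators and relations. Over these fields and their algebraic closures we freely use Gr\"obner bases, elimination, primality tests, and the computation of $\Q$-linear relations between finitely many elements.
\item $\conv(S)$ is the convex hull of a subset $S$ of a $\Q$-vector space. An \emph{order} is a total order compatible with addition. If $S$ is finite, every vertex of $\conv(S)$ is the maximum of $S$ for some order.
\end{enumerate}

\section{Interconnections of polynomial systems}

\subsection{The group of Fliess operators}

We put $\Ser_m=\K\langle\langle x_0,\ldots,x_m\rangle\rangle$, with the shuffle product $\shuffle$. The coefficient of a word $w$ in $x_i^{-1}c$ is by definition the coefficient of $x_iw$ in $c$. The shifts $x_i^{-1}$ are derivations of $\shuffle$. A series is \emph{rational} if its iterated shifts span a finite-dimensional space \cite{BR}. A basis of this space gives a bilinear realization, and rational series are always given by such a realization.

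\begin{defi}\label{prod}\cite{Ferfera,GD,GDE}. Let $c\in \Ser_m$.
\begin{enumerate}
\item For $d\in \Ser_m^m$, the series $c\tcirc d\in \Ser_m$ has the same constant term as $c$, and for $i\geq 1$:
$$x_0^{-1}(c\tcirc d)=(x_0^{-1}c)\tcirc d+\sum_{j=1}^m d_j\shuffle\big((x_j^{-1}c)\tcirc d\big),\qquad x_i^{-1}(c\tcirc d)=(x_i^{-1}c)\tcirc d.$$
\item For $d\in \Ser_l^m$, the \emph{cascade} $c\diamond d\in \Ser_l$ has the same constant term as $c$, and for $i\geq 1$:
$$x_0^{-1}(c\diamond d)=(x_0^{-1}c)\diamond d+\sum_{j=1}^m d_j\shuffle\big((x_j^{-1}c)\diamond d\big),\qquad x_i^{-1}(c\diamond d)=0.$$
\end{enumerate}\end{defi}

These operations are extended componentwise in $c$. They express $F_c[u+F_d[u]]$ and $F_c[F_d[u]]$. The product $c\circ d=c\tcirc d+d$ makes $\Ser_m^m$ a group, with unit $0$; for $m=1$ it is the group studied in \cite{Foissy}. For a plant $c\in \Ser_m^l$ and a controller $d\in \Ser_l^m$, the closed loop $y=F_c[u+F_d[y]]$ is described by the \emph{feedback product}:
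$$c@d=c\tcirc(-d\diamond c)^{-1}.$$

\subsection{Polynomial systems}

\begin{defi}\begin{enumerate}
\item A \emph{system} with $m$ inputs is a finitely generated commutative algebra $A$, with derivations $D_0,\ldots,D_m$ and an algebra morphism $a:A\longrightarrow \K$, its initial state. The generating series of $f\in A$ is:
$$\sigma(f)=\sum_{r\geq 0}\ \sum_{i_1,\ldots,i_r}a(D_{i_r}\ldots D_{i_1}f)\,x_{i_1}\ldots x_{i_r}.$$
\item The system is \emph{triangular} if $A=\K[y_1,\ldots,y_p,z_1,\ldots,z_q]$, each $D_iy_j$ is a linear form in $y$, and each $D_iz_j$ is a linear form in $z$ with coefficients in $\K[y]$. It is \emph{linear} if moreover $q=0$.
\end{enumerate}\end{defi}

The map $\sigma:A\longrightarrow(\Ser_m,\shuffle)$ is an algebra morphism, and $x_i^{-1}\sigma(f)=\sigma(D_if)$. Its kernel $I$, the \emph{ideal of the system}, is the largest ideal contained in $Ker(a)$ and stable under all the $D_i$. The \emph{observation space} of $h$ is the span of the $D_{i_r}\ldots D_{i_1}h$. Hence $\sigma(h)$ is rational if, and only if, the observation space of $h$ in $A/I$ is finite-dimensional. A tuple of rational series consists of the series of linear forms in a linear system.

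\begin{lemma}\label{real} Let $(A,D_i,a)$ be a system with $m$ inputs.
\begin{enumerate}
\item Let $(B,\Delta_i,b)$ be a system with $l$ inputs, and $d$ the generating series of $g\in B^m$. We give $A\otimes B$ the initial state $a\otimes b$ and the derivations $D_0+\Delta_0+\sum g_jD_j$, $\Delta_1,\ldots,\Delta_l$. Then the series of $f\in A$ is $\sigma(f)\diamond d$. If $l=m$ and $\Delta_i$ is replaced by $D_i+\Delta_i$ for $i\geq 1$, it is $\sigma(f)\tcirc d$.
\item Let $g\in A^m$, and let $\sigma'$ be the generating map for the derivations $D_0-\sum g_jD_j$, $D_1,\ldots,D_m$. Then $\sigma(g)^{-1}=-\sigma'(g)$ and $\sigma'(f)=\sigma(f)\tcirc \sigma(g)^{-1}$. The two systems have the same ideal.
\end{enumerate}\end{lemma}

\begin{proof} 1. Let $\sigma''$ be the new generating map. On $B$ the derivations are unchanged, so $\sigma''(g)=d$. For $f\in A$:
$$x_0^{-1}\sigma''(f)=\sigma''(D_0f)+\sum_j d_j\shuffle\sigma''(D_jf),$$
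and $x_i^{-1}\sigma''(f)$ is $0$ in the first case, $\sigma''(D_if)$ in the second. These are the recursions of definition \ref{prod}, and they determine all coefficients by induction on the length of words.

2. We put $e=-\sigma'(g)$. The same argument gives $\sigma'(f)=\sigma(f)\tcirc e$. Taking $f=g_j$, we get $\sigma(g)\circ e=-e+e=0$. Finally, the two families of derivations have the same stable ideals.
\end{proof}

{\bf Notation.} Let $D$ be a derivation of a ring $A$, let $\p$ be a prime ideal, and let $\kappa$ be the fraction field of $A/\p$. The \emph{Taylor morphism} at $\p$ is:
$$\tau:A\longrightarrow\kappa[[t]],\qquad \tau(f)=\sum_{r\geq 0}\overline{D^rf}\,\frac{t^r}{r!}.$$
It is a ring morphism and $\tau(Df)=\tau(f)'$. Its kernel is prime, and is the largest $D$-stable ideal contained in $\p$. In particular, a prime ideal which is minimal over a $D$-stable ideal is $D$-stable.

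\section{Algebraic relations in a cascade}

\subsection{Exponential polynomials}\label{sexp}

Let $C$ be a field and $\Lambda$ an additive subgroup of $C$. We put:
$$\E_\Lambda=\bigoplus_{\lambda\in \Lambda}C[t]e^{\lambda t}\subseteq C[[t]].$$
The $t^je^{\lambda t}$ are its \emph{monomials}. The \emph{frequencies} of an element are the $\lambda$ which occur in it. We shall use four facts.
\begin{enumerate}
\item[(a)] If $\Lambda$ has a finite basis $\lambda_1,\ldots,\lambda_s$, then $\E_\Lambda=C[t,e^{\pm\lambda_1t},\ldots,e^{\pm\lambda_st}]$ is a Laurent polynomial ring, hence noetherian and factorial.
\item[(b)] A character $\chi:\Lambda\longrightarrow C^*$ defines an automorphism $g\mapsto g^\chi$, sending $e^{\lambda t}$ to $\chi(\lambda)e^{\lambda t}$. It commutes with the derivation.
\item[(c)] Given an order on $\Lambda$, we order the monomials lexicographically by $(\lambda,j)$. If $t^je^{\lambda t}$ is the greatest monomial of $g$, we put $v(g)=-(\lambda,j)$. This is a valuation, and $v(g'-\lambda g)>v(g)$. So $v(g'/g)\geq 0$ for every nonzero $g$ of the fraction field.
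\item[(d)] If $g$ is in the fraction field and $g'/g\in \E_\Lambda$, then $g'/g\in C$. Indeed, (c) holds for all orders.
\end{enumerate}

In the rest of this section and in the appendix, $C$ is the algebraic closure of a finitely generated extension of $\K$. We write $\E=\E_C$, and $k$ for its fraction field. The following bound is proved in section \ref{a2}.

\begin{prop}\label{bound}
Given $M\in M_N(\E)$, one can compute a finite set $\mathcal{B}$ of monomials with the following property. If $\omega\in \E^N$ and $\eta\in \E$ satisfy $\omega'+\eta\omega=M\omega$, and the monomial $1$ does not occur in $\eta$, then the entries of $\omega$ belong to $Vect_C(\mathcal{B})$.
\end{prop}

\subsection{Linear relations}

\begin{prop}\label{lin}
Let $M\in M_N(\E)$, and let $Z\in C[[t]]^N$ be the solution of $Z'=MZ$ with a given value $Z(0)$. One can compute a basis of $Rel=\{\rho\in k^N\mid \rho Z=0\}$.
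\end{prop}

\begin{proof} We put $\nabla\rho=\rho'+\rho M$, so that $(\rho Z)'=(\nabla \rho)Z$ and $Rel$ is stable under $\nabla$.

{\it First step.} We can test whether $\rho Z=0$ for a given $\rho\in \E^N$. Let $\Lambda$ be generated by the frequencies of $M$ and $\rho$. As $\E_\Lambda$ is noetherian, we can find $l$ such that $\nabla^l\rho$ is an $\E_\Lambda$-linear combination of $\rho,\ldots,\nabla^{l-1}\rho$. Then $\rho Z$ satisfies a monic linear equation of order $l$ over $C[[t]]$. It is zero if, and only if, its first $l$ Taylor coefficients are.

{\it Second step.} Let $r=dim(Rel)\geq 1$. On the $r$-th exterior power of $k^N$, $\nabla$ has the form $\omega\mapsto\omega'-M_r\omega$, for an explicit matrix $M_r$ over $\E$. The line $\bigwedge^rRel$ is stable. We choose a generator $\omega$ whose entries are coprime in some $\E_\Lambda$, where $\Lambda$ is finitely generated and contains the frequencies of $M$. Then $\omega'-M_r\omega=-\eta\omega$, and $\eta\in \E_\Lambda$ by coprimality. Multiplying $\omega$ by an exponential, we remove the monomial $1$ from $\eta$. By proposition \ref{bound}, applied to $M_1,\ldots,M_N$, the Pl\"ucker coordinates of $Rel$ can be taken in a computable finite-dimensional $C$-space. Now $Rel$ has a basis whose nonzero entries are Pl\"ucker coordinates, up to sign. So $Rel$ is spanned by its intersection with a computable finite-dimensional $C$-space $W\subseteq \E^N$.

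The spaces $\{\rho\in W\mid \rho Z=O(t^l)\}$ decrease with $l$, and are eventually equal to $W\cap Rel$. The first step tells when this happens.
\end{proof}

\subsection{Polynomial relations}

Let $M\in M_q(\E)$, and let $\Phi$ be the solution of $\Phi'=M\Phi$, $\Phi(0)=Id$. We denote by $J\subseteq k[Y]$ the ideal of the relations between the entries of $\Phi$, where $Y$ is a matrix of indeterminates. We want to compute $J$. After adding a diagonal entry $-tr(M)$, which can be eliminated afterwards, we may assume that $det(\Phi)=1$.

As $R=k[\Phi]$ lies in $C((t))$, it is a Picard--Vessiot ring over $k$. We use the following facts \cite[Chapter 1]{PS}. The Galois group is an algebraic subgroup $H$ of $GL_q(C)$, acting by $\Phi\mapsto \Phi\gamma$, and its fixed field is $k$. The ideal $J\overline{k}[Y]$ is the ideal of a coset $\Phi_0H(\overline{k})$. In particular, $\overline{k}\otimes_kR$ and $\overline{k}\otimes_CC[H]$ are isomorphic $H$-modules. The next lemma is proved in section \ref{a3}.

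\begin{lemma}\label{conn} The group $H$ is connected. \end{lemma}

We also need a theorem on algebraic groups, due to Hrushovski; explicit bounds are given in \cite{Feng,AMP}.

\begin{theo}\label{envelope}\cite{Hrushovski}. There is a computable function $\beta$ such that any algebraic subgroup $H$ of $GL_q(C)$ is contained in an algebraic subgroup $\widehat{H}$, defined by polynomials of degree $\leq \beta(q)$, whose unipotent elements all belong to $H$.
\end{theo}

\begin{prop}\label{poly} One can compute generators of $J$. \end{prop}

\begin{proof} The monomials of degree $\leq l$ in the entries of $\Phi$ satisfy a linear system over $\E$. By proposition \ref{lin}, we can compute the relations of degree $\leq l$, and the ideal $J_l$ they generate. We have $J_l=J$ for $l$ large, and we must detect this. Let $H_u$ be the subgroup of $H$ generated by the unipotent elements. As $H$ is connected, $H/H_u$ is a torus. Its dimension $n_0$ is the rank of the group of characters of $H$.

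{\it First step.} We compute $dim(H_u)$. Let $\mathcal{Z}$ be the zero set of $J_{\beta(q)}$ in $GL_q(\overline{k})$. If $P$ is one of the polynomials of degree $\leq \beta(q)$ defining $\widehat{H}$, then $P(\Phi_0^{-1}Y)$ vanishes on $\Phi_0H(\overline{k})$. So it is a $\overline{k}$-linear combination of relations of degree $\leq \beta(q)$. Hence:
$$\Phi_0H(\overline{k})\subseteq \mathcal{Z}\subseteq \Phi_0\widehat{H}(\overline{k}),\qquad H(\overline{k})\subseteq \mathcal{Z}^{-1}\mathcal{Z}\subseteq \widehat{H}(\overline{k}).$$
The unipotent elements of $\mathcal{Z}^{-1}\mathcal{Z}$ are therefore those of $H(\overline{k})$. They form a computable constructible set $\mathcal{U}$, which is a union of connected closed subgroups. So $H_u(\overline{k})$ is the set of products of $2q^2$ elements of $\mathcal{U}$, and its dimension is obtained by elimination.

{\it Second step.} We say that nonzero elements $b_1,\ldots,b_s$ of $R$ form a \emph{free family} if the $\eta_j=b_j'/b_j$ belong to $\E$ and are $\Q$-linearly independent modulo $C$. As equality in $R$ can be tested, free families can be enumerated. Let us show that their maximal size is $n_0$.

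If $b_j'/b_j=\eta_j\in \E$, then $H$ acts on $b_j$ by a character $\chi_j$. For integers $m_j$, the character $\prod\chi_j^{m_j}$ is trivial if, and only if, $\prod b_j^{m_j}\in k$. By (d), and as $k$ contains all exponentials, this is equivalent to $\sum m_j\eta_j\in C$. So it is enough to show that each character $\chi$ is obtained in this way.

As $\chi$ occurs in $C[H]$, there is $b\neq 0$ in $R$ on which $H$ acts by $\chi$, and then $b'/b\in k$. We may assume that $b\in \E_\Lambda[\Phi]$, where $\Lambda$ is finitely generated and large enough for $M$ and $b'/b$ to be defined over the fraction field of $\E_\Lambda$. The derivatives of $b$ have bounded degree in $\Phi$. So they generate a finitely generated $\E_\Lambda$-module, which is $\mathfrak{a}b$ for a fractional ideal $\mathfrak{a}$. We multiply $b$ by the greatest common divisor of $\mathfrak{a}$, and divide $\mathfrak{a}$ by it. Now $\mathfrak{a}\subseteq \E_\Lambda$ has greatest common divisor $1$, and is stable under $f\mapsto f'+fb'/b$. So $(b'/b)\mathfrak{a}\subseteq \E_\Lambda$, and $b'/b\in \E_\Lambda$.

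{\it Last step.} We compute the $J_l$ and enumerate the free families in parallel. We stop when some $J_l\overline{k}[Y]$ is prime of dimension $dim(H_u)+s$, where $s$ is the size of a free family already found. As $J_l\subseteq J$ and $dim(H)\geq dim(H_u)+s$, this forces $J_l=J$. It does happen, because $H$ is connected and there is a free family of size $n_0$.
\end{proof}

\subsection{The ideal of a triangular system}

\begin{theo}\label{ideal}
The ideal $I$ of a triangular system is prime, and one can compute generators of it.
\end{theo}

\begin{proof} We build prime ideals $Ker(a)=\p_0\supsetneq\p_1\supsetneq\ldots$, all containing $I$. If $\p_j$ is stable under all the $D_i$, then $\p_j=I$ and we stop. Otherwise we choose $D_i$ which does not preserve $\p_j$, and we let $\p_{j+1}$ be the kernel of its Taylor morphism $\tau$ at $\p_j$. It is prime, contains $I$, and is strictly contained in $\p_j$. There are at most $p+q$ steps.

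It remains to compute $\p_{j+1}$. Let $C$ be the algebraic closure of the fraction field of $A/\p_j$. The vector $\tau(y)$ solves a linear system with constant coefficients, so its entries are computable elements of $\E$. Then $\tau(z)$ solves a system $Z'=MZ$ with $M\in M_q(\E)$, so $\tau(z)=\Phi\overline{z}$ with $\overline{z}\in C^q$. Proposition \ref{poly} gives a presentation of $k[\Phi]$. Its relations, $\tau(y)$ and $\overline{z}$ are defined over a finitely generated subfield $k_0$ of $k$, and the same relations present $k_0[\Phi]$. The kernel of $\tau:A\longrightarrow k_0[\Phi]$ is found by elimination.
\end{proof}

\section{Finite-dimensional observation spaces}

\subsection{Exponents}

A \emph{differential condition} is a Boolean combination of differential polynomial equations over $\K$. A \emph{contractive field} is a field with a derivation $\delta$ and a Krull valuation $v$, trivial on $\K$, such that $v(\delta g)\geq v(g)$ for all $g$. We use two elimination theorems.

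\begin{theo}\label{elim}\begin{enumerate}
\item \cite{Seidenberg}. Given a differential condition $\Psi(g,\xi)$, one can compute a differential condition $\Theta(g)$ such that, for $g$ in any differential field, $\Theta(g)$ holds if, and only if, $\Psi(g,\xi)$ has a solution $\xi$ in a differential field extension.
\item \cite[Theorem 7.1]{Scanlon}, see also \cite[Section 1.1]{Rideau}. In the language of rings with $\delta$ and the relation $v(f)\leq v(g)$, there is a recursively axiomatized theory of contractive fields which eliminates quantifiers, and such that every contractive field embeds in one of its models.
\end{enumerate}\end{theo}

The second elimination is also effective, by enumeration of proofs.

\begin{defi} A nonzero element $g$ of a contractive field has \emph{exponent} $\lambda\in \K$ if $v(\delta g-\lambda g)>v(g)$. Let $\Theta$ be a differential condition in one variable.
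\begin{enumerate}
\item $\Exp(\Theta)$ is the set of exponents of the elements of contractive fields which satisfy $\Theta$.
\item $\Deg(\Theta)$ is the set of exponents of the elements which satisfy $\Theta$ for the derivation $t^{-1}\delta$, in a contractive field containing an element $t$ with $\delta t=t$ and $v(t)<0$.
\end{enumerate}\end{defi}

\begin{lemma}\label{expo}\begin{enumerate}
\item Each of $\Exp(\Theta)$ and $\Deg(\Theta)$ is finite or cofinite in $\K$. One can decide which, and list its elements if it is finite.
\item Assume that $\Theta(g)$ implies $P(\partial)g=0$ in any differential field $(L,\partial)$, where $P\in \K[T]$ is nonzero. Then $\Exp(\Theta)$ consists of roots of $P$, and $\Deg(\Theta)\subseteq\{0,\ldots,r-1\}$, where $r$ is the multiplicity of $0$ as a root of $P$.
\end{enumerate}\end{lemma}

\begin{proof} 1. Membership of $\lambda$ is the solvability, in some contractive field, of a quantifier-free formula with parameter $\lambda$. By theorem \ref{elim}, it is equivalent to a computable quantifier-free formula in $\lambda$. On $\K$, the derivation and the valuation are trivial. So this formula reduces to a Boolean combination of polynomial equations in $\lambda$.

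2. Let $g$ have exponent $\lambda$. By induction, $\delta^jg=(\lambda^j+\epsilon_j)g$ with $v(\epsilon_j)>0$, because $v(\delta\epsilon_j)\geq v(\epsilon_j)$. So $P(\delta)g=0$ implies $P(\lambda)=0$. For $\partial=t^{-1}\delta$, we have $\partial^j=t^{-j}\delta(\delta-1)\ldots(\delta-j+1)$. If $P=\sum_{j\geq r}a_jT^j$, then $t^rP(\partial)g/g$ is the sum of $a_r\lambda(\lambda-1)\ldots(\lambda-r+1)$ and of an element of positive valuation. If it vanishes, then $\lambda\in\{0,\ldots,r-1\}$.
\end{proof}

\subsection{One derivation}

\begin{prop}\label{one}
Let $D$ be a derivation of a finitely generated domain $A$, and let $f\in A$. One can decide whether $\K[D]f$ is finite-dimensional.
\end{prop}

\begin{proof} We assume $f\neq 0$. A \emph{trajectory} is a morphism $\xi$ of differential algebras from $(A,D)$ to a differential field; it is a solution of finitely many differential equations. By theorem \ref{elim}, we compute differential conditions $\Theta_r(g)$ and $\Theta_{r,\lambda}(g)$ which express that, in some extension:
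\begin{itemize}
\item for $\Theta_r$: $g=c_1\xi_1(f)+\ldots+c_r\xi_r(f)$, with constants $c_j$ and trajectories $\xi_j$;
\item for $\Theta_{r,\lambda}$: $\Theta_r(ge)$ holds for some $e\neq 0$ with $e'=\lambda e$.
\end{itemize}
The algorithm computes $E=\Exp(\Theta_2)$, the set $S=\Z E\cap \conv(E)$, and the sets $\Deg(\Theta_{r,\lambda})$ for $\lambda\in S$, with $r=|S|$. If $E$ or one of these last sets is infinite, it answers no; note that $S$ is finite if $E$ is. Otherwise it chooses for each $\lambda\in S$ an integer $n_\lambda\geq 0$ greater than all integers in $\Deg(\Theta_{r,\lambda})$, and tests whether $P=\prod (T-\lambda)^{n_\lambda}$ satisfies $P(D)f=0$.

A positive answer is clearly correct. Conversely, assume that $f$ has a minimal polynomial $P_0=\prod_{\lambda\in S_0}(T-\lambda)^{m_\lambda}$, with all $m_\lambda\geq 1$. Then $\Theta_r(g)$ implies $P_0(\partial)g=0$, and $\Theta_{r,\lambda}(g)$ implies $P_0(\partial+\lambda)g=0$. By lemma \ref{expo}, all the sets are finite and $E\subseteq S_0$. Let us prove that $P_0$ divides $P$.

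Let $C$ be the fraction field of $A$, and $\Lambda=\Z S_0$. The Taylor morphism at $(0)$ is an injective trajectory, so:
$$\tau(f)=\sum_{\lambda\in S_0}p_\lambda e^{\lambda t}\in \E_\Lambda,\qquad p_\lambda\in C[t],\quad deg(p_\lambda)=m_\lambda-1.$$
As $\Theta_1$ is quantifier-free, it holds for $\tau(f)^\chi$ for all characters $\chi:\Lambda\longrightarrow\K^*$. Consequently, $\Theta_r$ holds for any $\K$-linear combination of at most $r$ of these elements.

{\it First step.} $S_0\subseteq S$. By (c), each order makes the fraction field of $\E_\Lambda$ contractive, and the exponent of an element of $\E_\Lambda$ is its greatest frequency. So the vertices of $\conv(S_0)$ belong to $E$. If $\Z E\neq \Lambda$, we choose a nontrivial character $\chi$ which is trivial on $\Z E$. Then $\tau(f)-\tau(f)^\chi$ is nonzero and satisfies $\Theta_2$, and none of its frequencies is in $\Z E$. But the greatest one is in $E$: contradiction.

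{\it Second step.} $n_\lambda\geq m_\lambda$ for $\lambda\in S_0$. By independence of characters, there are $|S_0|\leq r$ characters $\chi_j$ such that the matrix $(\chi_j(\lambda))_{j,\lambda\in S_0}$ is invertible. So $p_\lambda e^{\lambda t}$ satisfies $\Theta_r$, and $p_\lambda$ satisfies $\Theta_{r,\lambda}$. The field $C(t)$ is contractive for $\delta=t\,d/dt$ and $v=-deg$, and in it $p_\lambda$ has exponent $m_\lambda-1$. So $m_\lambda-1\in \Deg(\Theta_{r,\lambda})$.
\end{proof}

\subsection{Several derivations}

Let $D_0,\ldots,D_m$ be derivations of a finitely generated domain $A$ of dimension $n$, and let $V$ be the observation space of an element $h\neq 0$. We put:
$$V_0=\K h,\qquad V_{j+1}=\K[D_m]\ldots\K[D_1]\K[D_0]V_j.$$
Let $s$ be an indeterminate. For a subspace $W$ of $A$, we denote by $\overline{W}$ the space of the $f\in A$ such that $fs$ is integral over the subalgebra $\K[Ws]$ of $A[s]$.

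\begin{lemma}\label{closure} If $W$ is finite-dimensional, so is $\overline{W}$, and membership in $\overline{W}$ is decidable. \end{lemma}

\begin{proof} The integral closure of $B=\K[Ws]$ in the fraction field of $A[s]$ is a finite $B$-module, as this field is finitely generated. So the graded ring $B[\overline{W}s]$ is a finite $B$-module, and its component of degree $1$ is finite-dimensional. Integral dependence is tested by elimination.
\end{proof}

\begin{theo}\label{height}
$V$ is finite-dimensional if, and only if, $V_n$ is finite-dimensional and $V\subseteq \overline{V_n}$.
\end{theo}

\begin{proof} $\Longleftarrow$. This is lemma \ref{closure}.

$\Longrightarrow$. The algebra $B=\K[Vs]$ is a finitely generated graded domain of dimension $\leq n+1$. The $D_i$ act on it, with $D_is=0$. We call a homogeneous prime of $B$ \emph{relevant} if it is not the ideal $B_+$ generated by $Vs$. Relevant primes have height $\leq n$. Let us prove by induction that a relevant prime $\p$ containing $V_js$ has height $\geq j+1$. For $j=0$ this holds as $h\neq 0$.

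Let $\p$ contain $V_{j+1}s$, and assume that it is minimal over $V_js$. We put $W_0=V_j$ and $W_{i+1}=\K[D_i]W_i$, so that $W_0\subseteq\ldots\subseteq W_{m+1}=V_{j+1}$. Then $\p$ is minimal over each of the ideals $W_{i+1}sB$. This ideal is stable under $D_i$, so $\p$ is too. Hence $\p$ is stable under all the $D_i$. As it contains $hs$, it contains $Vs$: contradiction. So $\p$ strictly contains a minimal prime over $V_js$. This prime is homogeneous and relevant, so $\p$ has height $\geq j+2$.

Thus no relevant prime contains $V_ns$, and $B/V_nsB$ is finite-dimensional. By the graded Nakayama lemma, $B$ is a finite module over $\K[V_ns]$. So $V\subseteq\overline{V_n}$.
\end{proof}

\begin{cor}\label{obs} One can decide whether $V$ is finite-dimensional, and if so compute a basis of $V$. \end{cor}

\begin{proof} We compute $V_1,\ldots,V_n$ by applying proposition \ref{one} to the elements of successive bases. If one of the spaces met is infinite-dimensional, so is $V$. Otherwise we compute, for $l=0,1,\ldots$, the span of the $D_{i_r}\ldots D_{i_1}h$ with $r\leq l$. If two consecutive spans are equal, they are $V$. If one of them is not contained in $\overline{V_n}$, then $V$ is infinite-dimensional by theorem \ref{height}. One of these two events occurs, since $\overline{V_n}$ is finite-dimensional.
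\end{proof}

\section{Rationality of interconnections}

\subsection{The decision theorem}

\begin{theo}\label{main}
There is an algorithm which, given tuples $c$ and $d$ of rational series over $\K$, of compatible sizes, decides for each of
$$c\diamond d,\qquad c\circ d,\qquad c^{-1},\qquad c@d$$
whether it is rational, and if so computes a bilinear realization.
\end{theo}

\begin{proof} Let us consider a triangular system $(A,D_i,a)$, together with $g\in A^m$ and $h\in A$. Let $\sigma'$ be as in lemma \ref{real}-2. Its kernel is the ideal $I$ of the triangular system, which is prime and computable by theorem \ref{ideal}. We apply corollary \ref{obs} to the class of $h$ in $A/I$, with the derivations $D_0-\sum g_jD_j,D_1,\ldots,D_m$. This decides whether $\sigma'(h)$ is rational, and gives a realization if it is. It remains to write each component of the four series in this form.

We realize $c$ and $d$ by linear systems. The systems built from them in lemma \ref{real}-1 are triangular. With $g=0$, they give $c\diamond d$ and $c\circ d=c\tcirc d+d$. If $c=\sigma(g)$ in a linear system, then $c^{-1}=\sigma'(-g)$. Finally, in the triangular system which realizes $d\diamond c$, we choose $g$ and $h$ with $\sigma(g)=-d\diamond c$ and $\sigma(h)=c$. Then $\sigma'(h)=c@d$ by lemma \ref{real}-2.
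\end{proof}

The proof shows more: any polynomial output of a cascade of two bilinear systems can be tested, after any feedback which adds polynomials in the state to the inputs.

\subsection{Examples}\label{sex}

{\bf 1. Dependence on the initial state.} Let $N\in \K$, let $d=x_0$, and let $c$ be the series of $z_1$ in:
$$z_1'=z_2,\qquad z_2'=2uz_2-2Nz_1,\qquad z(0)=(1,0).$$
Then $c\diamond d$ is the series in $x_0$ which corresponds to the even solution of $g''=2tg'-2Ng$. By the proof of lemma \ref{scalar} below, a nonzero exponential polynomial solution is a polynomial of degree $N$. So $c\diamond d$ is rational if, and only if, $N$ is an even nonnegative integer. We then get a Hermite polynomial, and the minimal dimension of a realization is $N+1$. For the same $N$ and $z(0)=(0,1)$, the cascade is not rational.\\

{\bf 2. A rational closed loop whose open loop is not rational.} Let $c$ be the series of $y_1$ and $d$ the series of $z$ in:
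$$y_1'=y_2+u,\quad y_2'=-uy_1,\quad y(0)=(0,1);\qquad\qquad z'=uz,\quad z(0)=1.$$
Both are rational. For the zero input, the output of $d\diamond c$ is $e^{t^2/2}$, so $d\diamond c$ is not rational. In the closed loop with external input $u$:
$$y_1'=(y_2+z)+u,\qquad (y_2+z)'=-(u+z)y_1+y_1z=-uy_1.$$
So $c@d$ is rational.\\

{\bf 3. A nonlinear rational element with rational inverse.} Let $c$ be the series of $y_1$ in:
$$y_1'=y_2,\qquad y_2'=y_3-uy_1,\qquad y_3'=2uy_2,\qquad y(0)=(0,1,0).$$
The coefficient of $(x_0x_1)^nx_0$ in $c$ is $(-1)^n$, so $c$ is not input-limited. We replace $u$ by $u-y_1$ and put $\tilde{y}_3=y_3+y_1^2$. Then $(y_1,y_2,\tilde{y}_3)$ satisfies the original equations, with the same initial state. By lemma \ref{real}-2, the inverse of $c$ in the group of \cite{Foissy} is $-c$.\\

{\bf Remark.} Corollary \ref{obs} decides the rationality of $\sigma(h)$ for any system whose ideal is known. For instance, let $A$ be a polynomial ring, and assume that the Lie algebra generated by the $D_i$ spans the tangent space at $a$. Then $I=(0)$: otherwise, some element of this Lie algebra would lower the order at $a$ of a nonzero element of $I$ of minimal order. For a general system we do not know how to compute $I$, and we leave the problem open in that case.

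\section{Appendix}

\subsection{Exponential polynomial solutions}

\begin{lemma}\label{scalar}
Given a nonzero operator $L\in \E[\partial]$, where $\partial=d/dt$, one can compute a finite set of monomials whose span contains all solutions $g\in \E$ of $Lg=0$.
\end{lemma}

\begin{proof} We write $L=\sum_{\mu\in \Omega}e^{\mu t}L_\mu$, with $L_\mu\in C[t][\partial]$ nonzero, and $g=\sum g_\lambda e^{\lambda t}$.

{\it First step: frequencies.} Let $L_\mu=\sum_{j\leq r}t^jq_j(\partial)$, with $q_r\neq 0$. If $L_\mu(pe^{\lambda t})=0$ for a polynomial $p\neq 0$, the term of highest degree gives $q_r(\lambda)=0$. Let $E$ be the finite set of these roots, for all $\mu\in \Omega$. The part of $g$ supported on a coset of $\Z\Omega$ is again a solution, so we may assume that $g\neq 0$ is supported on one coset. For any order, let $\lambda$ be the greatest frequency of $g$ and $\mu=\max(\Omega)$. The terms of frequency $\lambda+\mu$ in $Lg$ give $L_\mu(g_\lambda e^{\lambda t})=0$, so $\lambda\in E$. Hence the frequencies of $g$ lie in the finite set $S=\conv(E)\cap(E+\Z\Omega)$.

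{\it Second step: degrees.} We fix an order, put $\mu=\max(\Omega)$, and bound $deg(g_\lambda)$ by descending induction on $\lambda\in S$. Let $T=e^{-\lambda t}L_\mu e^{\lambda t}=\sum c_{i,l}t^i\partial^l$, and let $r$ be the maximum of $i-l$ for $c_{i,l}\neq 0$. Then $Tt^j=Q(j)t^{j+r}$ plus terms of lower degree, where:
$$Q(j)=\sum_{i-l=r}c_{i,l}\,j(j-1)\ldots(j-l+1)$$
is a nonzero polynomial in $j$. The terms of frequency $\lambda+\mu$ in $Lg$ express $Tg_\lambda$ in terms of the $g_\nu$ with $\nu>\lambda$. So we know a bound $b$ on its degree. Then $deg(g_\lambda)$ is either a root of $Q$, or at most $b-r$.
\end{proof}

\subsection{Proof of proposition \ref{bound}}\label{a2}

For each coordinate, we can compute a nonzero operator $L\in \E[\partial]$ which kills this coordinate in all solutions of $Z'=MZ$. Indeed, its derivatives of order $\leq N$ are $N+1$ linear forms in $Z$ over the domain $\E$. Applying this to $M-\eta$, and then lemma \ref{scalar}, we bound the monomials of $\omega$ once $\eta$ is known. So it is enough to find a finite set containing $\eta$, assuming $\omega\neq 0$. Let $\Omega$ be the set of frequencies of $M$.\\

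{\it First step: the monomials of $\eta$.} As $\eta\omega=M\omega-\omega'$, for each valuation of (c) we have $v(\eta)\geq \min(0,v(M))$, where $v(M)$ is the least valuation of an entry. So the frequencies of $\eta$ lie in $\conv(\Omega\cup\{0\})$. In the same way, the degree of $\eta$ in $t$ is at most $\max(0,deg_t(M))$.

The line $k\omega$ is a submodule of the differential module $(k^N,\partial-M)$. Two such lines are isomorphic only if their elements $\eta$ differ by a logarithmic derivative. By (d), and as the monomial $1$ is excluded, these elements are then equal. By the Jordan--H\"older theorem, $\eta$ takes at most $N$ values. If a character $\chi$ of the additive group $C$ is trivial on $\Z\Omega$, then $(\omega^\chi,\eta^\chi)$ is another solution. So, for a frequency $\lambda$ of $\eta$, $\chi(\lambda)$ takes at most $N$ values, and $N!\lambda\in \Z\Omega$. This leaves a computable finite set of monomials.\\

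{\it Second step: the coefficients of $\eta$.} Let $g\neq 0$ be an entry of $\omega$, and $L$ the corresponding operator for $M$, so that $L(ge^{\int\eta})=0$. We fix an order, and treat the possible monomials $\m>1$ in decreasing order. Assume that the sum $\eta_1$ of the terms of $\eta$ greater than $\m$ is known, and let $c$ be the coefficient of $\m$. The series $f=ge^{\int(\eta-\eta_1)}$ is killed by the known nonzero operator $e^{-\int\eta_1}Le^{\int\eta_1}=\sum a_j\partial^j$. As $v(g'/g)\geq 0>v(\m)$, we have $f'/f=\m(c+\epsilon_1)$ with $v(\epsilon_1)>0$. By induction and (c):
$$f^{(j)}/f=\m^j(c^j+\epsilon_j),\qquad v(\epsilon_j)>0.$$
So $c$ is a root of the nonzero polynomial $\sum\alpha_jT^j$, where $\alpha_j$ is the leading coefficient of $a_j$, and the sum runs over the $j$ for which $v(a_j\m^j)$ is minimal. This leaves finitely many choices at each stage. The monomials $\m<1$ have negative frequency, and are treated with the opposite order. \hfill $\Box$

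\subsection{Proof of lemma \ref{conn}}\label{a3}

The invariants of the identity component $H^\circ$ in $R$ form a field extension of $k$ of degree $[H:H^\circ]$. So we must show that any $b\in R$ which is algebraic over $k$ belongs to $k$. We choose a finitely generated $\Lambda$, containing the frequencies of $M$, such that $b$ belongs to $k_0[\Phi]$ and is algebraic over $k_0$, where $k_0$ is the fraction field of $\E_\Lambda$. We put $k_1=k_0[b]$.

Let us show that $k_1$ is unramified at each prime element $\pi$ of $\E_\Lambda$. If $\pi$ divided $\pi'$, then by (d) it would be a multiple of an exponential, hence a unit. So the Taylor morphism at $(\pi)$ sends $\pi$ to a series of order $1$. It identifies the $\pi$-adic completion of $k_0$ with $\kappa((s))$, the derivation becoming $d/ds$. If $k_1$ were ramified at $\pi$, there would be a differential embedding of $k_1$ into Puiseux series in $s$, and an element $f\in k_1$ of nonintegral order. Multiplying $f$ by an element of $\E_\Lambda$, we may assume that $f\in \E_\Lambda[\Phi]$. The orders of the derivatives of $f$ tend to $-\infty$. But these derivatives generate a finitely generated $\E_\Lambda$-submodule of $k_1$, on which the order is bounded below: contradiction.

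By purity of the branch locus, $k_1$ is the function field of a finite \'etale cover of the spectrum of $\E_\Lambda$, which is the product of an affine line and a torus. Such a cover is dominated by one obtained by extracting roots of the coordinates of the torus \cite{SGA}. So $k_1$ embeds over $k_0$ in $k_0(e^{\lambda t/n},\lambda\in \Lambda)$ for some $n$. This is a normal extension of $k_0$ contained in $k$, so $b\in k$. \hfill $\Box$

\end{document}
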